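# Even $E_2$-algebras: smoothness, generating functions, and the cohomology rings of biquotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horel proved that ring maps out of an evenly graded polynomial $\mathbb F_p$-algebra lift to $E_2$-maps into even $E_2$-algebras, and deduced intrinsic formality. Over any commutative ring, we show that this lifting property characterizes smoothness among flat finitely presented algebras. For polynomial algebras we classify all lifts and compute their composites, which determines the homotopy category. As an application we compute the cohomology rings of homogeneous spaces and biquotients without inverting 2.

## 1. Results

Let $k$ be a commutative ring. We work in the derived $\infty$-category of $k$, with derived tensor products. Gradings are homological ($\pi_n=H^{-n}$), except for the cohomology of spaces. We write $[A,B]$ for the set of homotopy classes of $E_2$-$k$-algebra maps.

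An $E_2$-algebra is *even* if its odd homotopy groups vanish. An *even ring* is a commutative $2\mathbb Z$-graded $k$-algebra, regarded as a commutative dga with zero differential. Ring maps are graded and $k$-linear.

An even ring $R$ has the *lifting property* if $[R,B]\to\operatorname{Hom}(R,\pi_*B)$ is onto for every even $E_2$-algebra $B$. Lifting the identity then shows that every $E_2$-algebra with homotopy ring $R$ is formal.

### Previously known results

Horel [Ho, Theorem 3.5] proved lifting and intrinsic formality for finitely generated even polynomial rings over $\mathbb F_p$, with degreewise finite targets. Formality in one variable is due to Bayındır and Moulinos [BM].

For polynomial rings, lifts are now known to exist over any base. This follows from even $E_2$-cell structures: see [Rot, §5.4], [ABM, §3], [RSS, Corollary 4.8], [Wa, Appendix B] and [Be, §4]. I claim no novelty for that statement.

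In topology, Franz [F1] and Carlson [Ca] identified the cohomology rings of homogeneous spaces and biquotients with Tor algebras. They assume that the torsion primes of the groups **and 2** are invertible. For quotients of moment-angle complexes, Franz [F2] found a twisted product valid without inverting 2.

### New results

To my knowledge, the following theorems are new apart from the special cases just listed.

**Theorem A.** *Let $R$ be an even ring.*

1. *Suppose the cotangent complex $L_{R/k}$ of the underlying ring is a projective module in degree zero, for example that $R$ is smooth. Then $R$ has the lifting property, and every $E_2$-algebra with homotopy ring $R$ is formal.*
2. *If $R$ is flat and finitely presented over $k$ and has the lifting property, then $R$ is smooth.*

In particular, for finitely generated connected algebras over a field, the polynomial hypothesis in Horel's lifting theorem is necessary. No converse is claimed for formality alone.

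Now let $k[x]=k[x_1,\dots,x_n]$, with $\deg x_i=d_i$ even. Introduce variables $p_i$ of degree $-d_i-2$. For an even ring $B$, let $\mathcal S_p(B)$ be the set of series
$$S=\sum_{0\ne\alpha\in\mathbb N^n}s_\alpha p^\alpha,\qquad s_\alpha\in B,$$
that are homogeneous of degree $-2$. For a second polynomial ring $k[y]$, the corresponding variables are called $q_j$.

**Theorem B.** *For every even ring $B$ there is a bijection $\mathcal S_p(B)\to[k[x],B]$, written $S\mapsto\Theta_S$, with the following properties.*

1. *It is natural for ring maps in $B$. On homotopy, $\Theta_S$ sends $x_i$ to the coefficient of $p_i$. The ring map $x_i\mapsto s_i$ corresponds to $\sum s_ip_i$.*
2. *For $S(y,p)\in\mathcal S_p(k[y])$ and $T(q)\in\mathcal S_q(C)$, we have $\Theta_T\circ\Theta_S=\Theta_{T\diamond S}$, where*
$$T\diamond S=S(\bar y,p)+T(\bar q)-\bar y\cdot\bar q,\qquad \bar q=\partial_yS(\bar y,p),\quad \bar y=\partial_qT(\bar q).$$

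The last two equations have a unique solution in $C[[p]]$ with $\bar q\in(p)$, by $(p)$-adic iteration. We call $S$ the *generating function* of $\Theta_S$.

The operation $\diamond$ is the composition law for Voronov's thick morphisms [Vo]; compare [CDW]. So Theorems A and B identify the homotopy category of $E_2$-algebras with finitely generated even polynomial homotopy with a category of thick morphisms. For example, the $E_2$-endomorphisms of $C^*(\mathbb{CP}^\infty;k)$ are the series $x\,g(p)$ with $g\in pk[[p]]$, composed by substitution.

Given elements $w_i$ and $w_{ij}$ ($i\le j$) of suitable degrees in an even ring $R$, let $\mathrm{Cl}_R(w)$ be the dg $R$-algebra on generators $e_i$ of degree $d_i+1$, with
$$de_i=w_i,\qquad e_i^2=w_{ii},\qquad e_ie_j+e_je_i=w_{ij}\quad(i<j).$$
It is free over $R$ on the increasing monomials in the $e_i$. Its underlying complex is the Koszul complex.

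**Theorem C.** *Let $A_1,A_2$ be even rings, flat over $k$, and put $R=A_1\otimes A_2$. Let two $E_2$-maps $k[x]\to A_1$ and $k[x]\to A_2$ have generating functions $S$ and $S'$. Write*
$$S-S'=\sum_i w_ip_i+\sum_{i\le j}w_{ij}p_ip_j+\cdots .$$
*Then $A_1\otimes_{k[x]}A_2$ is isomorphic to $\mathrm{Cl}_R(w)$ or its graded opposite, as a monoid in the homotopy category of $R$-modules. Which of the two occurs depends only on sign conventions.*

For the application, let $G,H,K$ be compact connected Lie groups. Let $k_0\subset\mathbb Q$ be a subring over which
$$H^*(BG)=k_0[x],\qquad H^*(BH)=k_0[y],\qquad H^*(BK)=k_0[z]$$
are polynomial on even generators. By Borel's theorem, it suffices to invert the torsion primes of the groups. For each generator $u$, of cohomological degree $m$, choose a class $\theta(u)\in H^{2m-2}(-;k_0)$ reducing to $\mathrm{Sq}^{m-2}u$ modulo 2. If 2 is a unit in $k_0$, any choice is allowed.

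**Theorem D.** *Let $BH\to BG\leftarrow BK$ be any maps, with homotopy pullback $Z$. Let $f,g$ be the induced maps on cohomology, and put $f_i=f(x_i)$, $g_i=g(x_i)$. In $R=k_0[y,z]$ set $w_i=f_i-g_i$ and*
$$w_{ij}=\sum_a\theta(y_a)\frac{\partial f_i}{\partial y_a}\frac{\partial f_j}{\partial y_a}-\sum_b\theta(z_b)\frac{\partial g_i}{\partial z_b}\frac{\partial g_j}{\partial z_b}\qquad(i<j),$$
$$2w_{ii}=\sum_a\theta(y_a)\Big(\frac{\partial f_i}{\partial y_a}\Big)^2-\sum_b\theta(z_b)\Big(\frac{\partial g_i}{\partial z_b}\Big)^2-f(\theta(x_i))+g(\theta(x_i)).$$
*The last expression is divisible by 2. For every commutative $k_0$-algebra $k$ there is an isomorphism of graded $k$-algebras*
$$H^*(Z;k)\cong H^*\big(k\otimes_{k_0}\mathrm{Cl}_R(w)\big).$$

Homogeneous spaces $G/H$ and biquotients $K\backslash G/H$ are such pullbacks. If 2 is invertible, taking $\theta=0$ recovers the ring isomorphisms of [F1, Ca]; I do not address their naturality. For tori, the $w_{ij}$ are the twisting terms of [F2].

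## 2. Standard tools

**Weights.** We use complexes with an additional grading by $\mathbb Z^n$, called the weight. Shifting weight $\alpha$ by $d(\alpha)$, for a homomorphism $d:\mathbb Z^n\to2\mathbb Z$, is called *shearing*. It creates no Koszul signs, so it is a symmetric monoidal equivalence. Forgetting weights by direct sum is also symmetric monoidal.

**Bar constructions.** Work in modules, possibly weighted, over a commutative algebra $C$. The functor $\operatorname{Bar}A=C\otimes_AC$ on augmented $E_1$-algebras is symmetric monoidal and preserves geometric realizations. Its values are naturally coalgebras. It takes augmented $E_2$-algebras to augmented $E_1$-algebras. Likewise, a relative tensor product along two $E_2$-maps is an $E_1$-algebra [HA, §§5.1.2, 5.2.2, 5.2.3].

**Indecomposables.** For an augmented $E_2$-algebra $A$, define $QA$ by
$$\operatorname{Map}_{\rm aug}(A,C\oplus M)\simeq\operatorname{Map}_C(QA,M),$$
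where $C\oplus M$ is the trivial square-zero extension. We call these maps derivations. There is a natural equivalence
$$\operatorname{Bar}^2A\simeq C\oplus\Sigma^2QA, \tag{2.1}$$
compatible with base change and the functors above; see [BaM], [Fra, §2] and [GKR, §13].

For commutative $R$, put $\mathcal L_R=Q(R\otimes R)$, computed in $R$-modules. Let $R\to C$ be a commutative algebra map and $M$ a $C$-module. By base change, the space of $E_2$-maps $R\to C\oplus M$ over $C$ is $\operatorname{Map}_R(\mathcal L_R,M)$.

## 3. Proof of Theorem A

In this section we put the degree $2w$ part of an even ring in weight $w$. The ring is then the shear of an ordinary graded ring.

### Part (1)

Let $\Omega=\Omega^1_{R/k}$. The bar construction of $R\otimes R$ over $R$ is the Hochschild complex. Its Hochschild–Kostant–Rosenberg filtration has graded pieces $\Sigma^i\bigwedge^iL_{R/k}$ [BMS, §2.2]. Its homotopy ring is therefore $\Lambda_R(\Sigma\Omega)$. The spectral sequence
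$$\operatorname{Tor}^{\Lambda_R(\Sigma\Omega)}(R,R)=\Gamma_R(\Sigma^2\Omega)\Longrightarrow\pi_*\operatorname{Bar}^2(R\otimes R)$$
consists of projective $R$-modules in even total degree. By (2.1), $\pi_*\mathcal L_R$ is even and projective. Hence
$$\pi_0\operatorname{Map}_R(\mathcal L_R,\Sigma M)=0 \tag{3.1}$$
for every weighted $R$-module $M$ with even homotopy.

Let $B$ be an even $E_2$-algebra. Its Whitehead tower $\widetilde B=(\tau_{\ge2w}B)_w$ is a filtered $E_2$-algebra. Equivalently, it is a weighted $E_2$-algebra over $k[v]$, with $v$ of degree $0$ and weight $-1$ [Rot, §3]. Setting $v=1$ recovers $B$, and $\widetilde B=\lim_m\widetilde B/v^m$.

The quotient $\bar B=\widetilde B/v$ is discrete after unshearing. So, as an $E_2$-algebra, it is the even ring $\pi_*B$.

The map $k[v]/v^{m+1}\to k[v]/v^m$ is a square-zero extension by the $k$-module $kv^m$ [HA, §7.4.1]. Tensoring its defining pullback square with $\widetilde B$ over $k[v]$ gives
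$$\widetilde B/v^{m+1}\simeq\widetilde B/v^m\times_{\bar B\oplus\Sigma\bar Bv^m}\bar B .$$
The obstruction to lifting a weighted $E_2$-map $R\to\widetilde B/v^m$ one step thus lies in $\pi_0\operatorname{Map}_R(\mathcal L_R,\Sigma\bar Bv^m)$. This group vanishes by (3.1).

Every ring map $R\to\bar B$ therefore lifts to $\widetilde B$. Extending $k[v]$-linearly and setting $v=1$ gives an $E_2$-map $R\to B$ that induces the given ring map.

### Part (2)

Suppose $R$ is flat and finitely presented, but not smooth. Then some fibre is not smooth. So there are a field $\kappa$ and an ungraded map $R\to\kappa$, $r\mapsto\bar r$, such that the ordinary ring $R'=\kappa\otimes_kR$ is not regular at the resulting rational point.

*Claim: $\pi_5\operatorname{Bar}^2R'\neq0$.*

Let $\mathcal T=\operatorname{Tor}^{R'}(\kappa,\kappa)$. Nonregularity gives $\mathcal T_1\ne0$ and $\mathcal T_2/\mathcal T_1^2\ne0$. Indeed, their dimensions are the numbers of generators and relations in a minimal Cohen presentation [Av, §7].

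The spectral sequence $\operatorname{Tor}^{\mathcal T}_{s,t}(\kappa,\kappa)\Rightarrow\pi_{s+t}\operatorname{Bar}^2R'$ vanishes for $t<s$. So these two groups, in positions $(1,1)$ and $(1,2)$, survive. We obtain $\pi_1=0$ and nonzero classes $a\in\pi_2$, $b\in\pi_3$.

Since $\operatorname{Bar}^2R'$ is a suspension in augmented commutative $\kappa$-algebras, its homotopy is a connected Hopf algebra. The classes $a,b$ are primitive because $\pi_1=0$. The $(2,3)$-component of the coproduct of $ab$ is then $a\otimes b\neq0$. This proves the claim.

Let $F=\kappa[t^{\pm1}]$, with $t$ of degree 2 and weight 1. Map $R\to F$ by $r\mapsto\bar rt^w$ in weight $w$. Taking weight zero is a symmetric monoidal equivalence from weighted $F$-modules to $\kappa$-modules, and it sends $F\otimes R$ to $R'$.

By the claim and (2.1), there is a weighted map $F\otimes_R\mathcal L_R\to\Sigma^3F$ that is nonzero on homotopy. It defines a derivation $\delta:R\to F\oplus\Sigma^3F$, which stays nontrivial when weights are forgotten. Form the pullback of $\delta$ and the zero section:
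$$B=R\times_{F\oplus\Sigma^3F}F .$$

The fibre of $B\to R$ is $\Sigma^2F$, so $B$ is even. The classes in $\pi_*B$ whose degree is twice their weight form a subring mapping isomorphically to $R$. This gives a ring section $R\to\pi_*B$.

Now forget weights, and suppose an $E_2$-map realizes this section. The composite $R\to B\to R$ is then an equivalence. But $\delta$ becomes trivial on $B$, so $\delta$ is trivial. This is a contradiction. ∎

## 4. Proof of Theorem B(1)

An $E_2$-$k$-algebra map $k[x]\to B$ is the same as an $E_2$-$\mathbb Z$-algebra map $P=\mathbb Z[x]\to B$. So we work over $\mathbb Z$, and use the same symbol for a map and its linear extensions. Give $x_i$ the $i$-th basis vector of $\mathbb Z^n$ as its weight, and write $|\alpha|=\sum\alpha_i$.

The algebra $\operatorname{Bar}P$ is exterior on classes of degree $d_i+1$. Its weighted Ext algebra is $\mathbb Z[p_1,\dots,p_n]$, and the coalgebra $\pi_*\operatorname{Bar}^2P$ is dual to it. By (2.1), $QP$ is free on the classes $b_\alpha$ ($\alpha\neq0$) dual to the monomials $p^\alpha$. The class $b_\alpha$ has weight $\alpha$ and
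$$\deg b_\alpha=\sum_i\alpha_i(d_i+2)-2 .$$
Write $b_i$ and $b_{ij}$ for the classes dual to $p_i$ and $p_ip_j$. We fix the sign of $p_i$ so that $b_i$ is the image of $x_i$.

### Cells

We recall the even cell structure, as in [Rot, ABM, RSS]. Put $P_0=\mathbb Z$. Given $P_{m-1}\to P$, let $V_m$ be the total weight $m$ part of its fibre. Let $P_m$ be the pushout of $\mathbb Z\leftarrow\operatorname{Free}_{E_2}(V_m)\to P_{m-1}$.

Then $P_m\to P$ is an equivalence in total weights $\le m$, so $P=\operatorname{colim}P_m$. Applying $Q$ gives $\Sigma V_m\simeq\bigoplus_{|\alpha|=m}\mathbb Zb_\alpha$.

For an even ring $B$ there is a fibre sequence
$$\operatorname{Map}(P_m,B)\to\operatorname{Map}(P_{m-1},B)\to\operatorname{Map}(V_m,B).$$
Its base has homotopy only in odd degrees. By induction, $\operatorname{Map}(P_m,B)$ has no odd homotopy groups at any basepoint. Consequently:

- $[P_m,B]\to[P_{m-1},B]$ is onto, and its fibres are naturally torsors under $G_m(B)=\prod_{|\alpha|=m}B_{\deg b_\alpha}$;
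- $[P,B]=\lim_m[P_m,B]$.

The same holds for weighted maps, using the weight $\alpha$ part of $B$ in the factor indexed by $\alpha$.

### The universal map

A *test ring* is a weighted polynomial ring over $\mathbb Z$ in which each variable has the weight and degree of some $b_\alpha$.

**Lemma 4.1.** *Let $B$ be a test ring with augmentation ideal $J$. Then $G_m(B)=G_m(B/J^2)$ in the weighted sense. Homotopy classes of weighted $E_2$-maps $P\to B$ correspond bijectively to classes of weighted maps $QP\to J/J^2$. The same holds for each $P_m$.*

*Proof.* A product of $r$ variables with total multiweight $\alpha$ has degree $\deg b_\alpha-2(r-1)$. This proves the first assertion. By the torsor description, maps to $B$ correspond bijectively to maps to $B/J^2=\mathbb Z\oplus J/J^2$. These are derivations, because the space of weighted maps to $\mathbb Z$ is contractible. ∎

Let $U=\mathbb Z[b_\alpha:\alpha\ne0]$. Let $\Theta:P\to U$ be the map corresponding to the identity of $QP$. For $S=\sum s_\alpha p^\alpha$, define $\Theta_S$ as $\Theta$ followed by the ring map $b_\alpha\mapsto s_\alpha$.

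**Proposition 4.2.** *The map $S\mapsto\Theta_S$ is bijective.*

*Proof.* Let $U_m=\mathbb Z[b_\alpha:|\alpha|\le m]$. By Lemma 4.1, $\Theta$ restricts to compatible maps $\Theta_m:P_m\to U_m$. We show by induction that $\operatorname{Hom}(U_m,B)\to[P_m,B]$ is bijective.

On both sides, the fibres over stage $m-1$ are $G_m(B)$-torsors. So it suffices to check equivariance. By naturality we may take the universal case $B=U_m[c_\alpha:|\alpha|=m]$. There we must compare the inclusion of $U_m$ with the map that adds $c_\alpha$ to $b_\alpha$ for $|\alpha|=m$.

This $B$ is a test ring and both maps are weighted. So the difference of their composites with $\Theta_m$ can be computed in $G_m(B/J^2)$. For that target the torsor action is addition of derivations, and the difference is $(c_\alpha)$, as required. Now pass to the limit over $m$. ∎

Naturality and the effect on homotopy are clear from the definition. The ring $P$ is itself a test ring, so Lemma 4.1 gives $\Theta_{\sum x_ip_i}=\mathrm{id}_P$. By naturality, ring maps have the stated generating functions. This proves Theorem B(1).

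### Addition and translation

Let $\Delta:P\to P\otimes P$ be the ring map making each $x_i$ primitive. For an even ring $B$ with multiplication $\mu$, we have
$$\mu\circ(\Theta_S\otimes\Theta_{S'})\circ\Delta=\Theta_{S+S'}. \tag{4.1}$$
It suffices to check the universal case, where $B=U\otimes U$ is a test ring. The two sides agree after either projection to $U$. Hence they define the same derivation into $J/J^2$, and Lemma 4.1 applies.

For $S\in\mathcal S_p(C)$, define a $C$-linear $E_2$-map
$$\lambda_S=(\mathrm{id}\otimes\Theta_S)\circ\Delta:C[x]\to C[x].$$
On homotopy it translates the $x_i$ by constants, so it is an equivalence. By (4.1),
$$\Theta_{S'}\circ\lambda_S=\Theta_{S'+S} \tag{4.2}$$
whenever $S'$ has coefficients in an even ring under $C$.

## 5. Proof of Theorem B(2)

Fix $S\in\mathcal S_p(k[y])$. For $T\in\mathcal S_q(C)$, let $F(T)$ be the generating function of $\Theta_T\circ\Theta_S$. It is natural in $C$, and part (1) gives
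$$F(c\cdot q)=S(c,p). \tag{5.1}$$
We show that the derivative of $F$ is multiplicative, and then integrate. The idea that multiplicative derivatives characterize thick morphisms is due to Voronov and Khudaverdian [Vo, Kh].

**Lemma 5.1.** *For each $T$ there is a tuple $q_T$ of series in $(p)C[[p]]$ such that*
$$F(T+\epsilon h)=F(T)+\epsilon\,h(q_T)$$
*for every homogeneous $h\in(q)C[[q]]$. Here $\epsilon^2=0$ and $\deg(\epsilon h)=-2$.*

*Proof.* Consider the $C$-linear $E_2$-map
$$f=\lambda_T\circ\Theta_S\circ\lambda_{-F(T)}:C[x]\to C[y].$$
By (4.2), $\Theta_{T'}\circ f$ has generating function $F(T+T')-F(T)$. Taking $T'=0$ shows that $f$ can be made a map of augmented algebras, for the standard augmentations.

The coalgebra map $\pi_*\operatorname{Bar}^2f$ dualizes to an augmented $C$-algebra map $\phi:C[[q]]\to C[[p]]$. Each coefficient of $\phi(h)$ depends linearly on finitely many coefficients of $h$. Hence $\phi(h)=h(q_T)$, where $q_T=\phi(q)$.

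By construction, $\Theta_{\epsilon h}:C[y]\to C\oplus\epsilon C$ is the derivation given by the coefficients of $\epsilon h$. Precomposing with $f$ composes this derivation with $Qf$. By (2.1), the result is $\Theta_{\epsilon\phi(h)}$. ∎

We may assume that $k$ and $C$ are torsion-free as abelian groups. Indeed, choose a torsion-free ring surjecting onto $k$, and an even polynomial algebra over it surjecting onto $C$. Lift $S$ and $T$. The formula for the lifts implies the original formula by naturality.

Fix $N$ and put $D=C[u_1,\dots,u_n]/(u)^N$, with $\deg u_i=\deg p_i$. For a series $T'$ over any even ring under $D$, put
$$\Phi(T')=F(T')|_{p=u},\qquad \xi(T')=q_{T'}|_{p=u}.$$
The entries of $\xi(T')$ are nilpotent. They are determined by $\Phi(T'+\epsilon q_j)=\Phi(T')+\epsilon\xi_j(T')$, so they are natural in the coefficient ring.

Regard $\bar y$ and $\bar q$ as tuples in $D$ by setting $p=u$. Over $D[s]$, with $\deg s=0$, define
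$$h=T-\bar y\cdot q,\qquad T_s=\bar y\cdot q+sh,\qquad \xi(s)=\xi(T_s).$$
Then $\partial_qh(\bar q)=0$. Also $\xi(0)=\partial_yS(\bar y,u)=\bar q$, by (5.1).

*We claim that $\xi(s)=\bar q$.* Write $\xi_l(T_s+\epsilon q_j)=\xi_l(s)+\epsilon\,m_{jl}(s)$. Apply Lemma 5.1 in both orders to $\Phi(T_s+\epsilon q_j+\eta h)$, where $\epsilon^2=\eta^2=0$. Comparing coefficients of $\epsilon\eta$ gives
$$\frac{d\xi_j}{ds}=\sum_l m_{jl}(s)\,\partial_lh(\xi(s)).$$
Since $\partial_lh(\bar q)=0$, the right side lies in the ideal generated by the polynomials $v_l=\xi_l(s)-\bar q_l$.

Each $v_l$ is divisible by $s$. If all are divisible by $s^r$, then so are their derivatives. Torsion-freeness then makes all of them divisible by $s^{r+1}$. Hence every $v_l$ is zero, which proves the claim.

Lemma 5.1 now gives $\frac{d}{ds}\Phi(T_s)=h(\bar q)$. Using torsion-freeness again,
$$\Phi(T)=\Phi(T_0)+h(\bar q)=S(\bar y,u)+T(\bar q)-\bar y\cdot\bar q .$$
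Since $N$ was arbitrary, Theorem B follows. ∎

We record two special cases. If $S=y\cdot Lp$ for a constant matrix $L$, then
$$T\diamond S=T(Lp). \tag{5.2}$$
In general, write $S=f(y)\cdot p+S_2(y,p)+\cdots$ and $T=g\cdot q+T_2(q)+\cdots$, with $S_2,T_2$ the quadratic parts. Put $(Jp)_j=\sum_i\partial_jf_i(g)\,p_i$. Then $\bar y=g+O(p)$ and $\bar q=Jp+O(p^2)$, so
$$T\diamond S=f(g)\cdot p+S_2(g,p)+T_2(Jp)+O(p^3). \tag{5.3}$$

## 6. Proof of Theorem C

### Reduction to a universal case

Let $E_R(S,S')=R\otimes_{R[x]}R$, formed along $\Theta_S$ and $\Theta_{S'}$. Comparing two-sided bar constructions termwise identifies $A_1\otimes_{k[x]}A_2$ with this $E_1$-$R$-algebra. Precomposing both maps with $\lambda_{-S'}$ gives
$$E_R(S,S')\simeq E_R(S-S',0)\simeq R\otimes_UE,\qquad E:=U\otimes_P\mathbb Z .$$
Here $U\to R$ classifies $S-S'$. So it suffices to treat the weighted $E_1$-$U$-algebra $E$. By shearing, we may assume that all $d_i=0$.

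Since $\pi_*U$ is free over $\pi_*P$, we have $\pi_*E=\bar U:=U/(b_1,\dots,b_n)$. Clifford algebras also arise from such regular quotients in [JW].

### The product is a Clifford product

Represent $E$ by a cofibrant weighted dg $U$-algebra. Choose $e_i\in E$ with $de_i=b_i$. The elements $e_i^2$ and $e_ie_j+e_je_i$ are cycles. For weight reasons, they are homologous to $c_{ii}b_{ii}$ and $c_{ij}b_{ij}$ for some integers $c_{ij}$.

Let $\mathrm{Cl}$ be the Clifford dga over $U$ with $w_i=b_i$ and $w_{ij}=c_{ij}b_{ij}$. Let $\mathcal F=U\langle e_1,\dots,e_n\rangle$ be the free algebra, with $de_i=b_i$. There are dga maps
$$\psi:\mathcal F\to E,\qquad \pi:\mathcal F\to\mathrm{Cl}.$$

The increasing monomials define a $U$-linear section $\sigma$ of $\pi$, and $\sigma$ is a chain map. The unital map $\psi\sigma:\mathrm{Cl}\to E$ is a quasi-isomorphism, since both sides have homology $\bar U$, generated by 1. Both are cofibrant $U$-modules, so there is also a quasi-isomorphism of $U$-modules $\rho:E\to\bar U$.

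*The map $\rho\psi$ vanishes on $\ker\pi$.* Each Clifford relation maps under $\psi$ to a boundary $dz$. Let $a,a'$ be words in the $e_i$. By the Leibniz rule, $a(dz)a'$ is congruent to $\pm d(aza')$ modulo $(b_1,\dots,b_n)E$. The map $\rho$ kills both boundaries and this submodule.

It follows that $\rho\big(\psi\sigma(a)\,\psi\sigma(a')\big)=\rho\psi\sigma(aa')$ for all $a,a'\in\mathrm{Cl}$. Since $\rho$ is a quasi-isomorphism, $\psi\sigma$ is an isomorphism of monoids in the homotopy category of $U$-modules. This property survives base change.

### The constants are equal

Let $a$ be an integer combination of the $b_i$, and choose $e\in E$ with $de=a$. The class of $e^2$ depends only on $a$. Indeed, any other choice has the form $e+dz$, because $E$ is even, and
$$(e+dz)^2-e^2=d(ze-ez+z\,dz).$$

Let $c$ be the constant $c_{11}$ for $n=1$. Consider the ring map $\mathbb Z[x]\to P$ given by $x\mapsto\sum m_ix_i$, with $m_i\in\mathbb Z$. By (5.2), its composite with $\Theta$ has generating function $\sum b_\alpha m^\alpha p^{|\alpha|}$. So the corresponding base change of the one-variable algebra maps to $E$.

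For $a=\sum m_ib_i$, the class of $e^2$ is therefore $c\sum_{i\le j}m_im_jb_{ij}$. Taking $e=\sum m_ie_i$ shows that every $c_{ij}$ equals $c$.

### The constant is $\pm1$

Take $n=1$. Let $N=\mathbb Z\oplus\mathbb Zb_{11}$ be the square-zero quotient of $U$, and let $\vartheta:P\to N$ be induced by $\Theta$.

The algebra $E'=N\otimes_P\mathbb Z$ has homotopy basis $1,e,b_{11},b_{11}e$, in weights $0,1,2,3$, with $e^2=cb_{11}$. So the weight 2 part of $M=\operatorname{Bar}E'$ is a shift of the cone of $c:\mathbb Z\to\mathbb Z$. We show that it vanishes.

Since Bar is symmetric monoidal and preserves realizations, $M\simeq\operatorname{Bar}N\otimes_{\operatorname{Bar}P}\mathbb Z$. Applying $\mathbb Z\otimes_{\operatorname{Bar}N}-$ to the augmentation $M\to\mathbb Z$ therefore gives $\operatorname{Bar}^2\vartheta$.

The fibre of $M\to\mathbb Z$ has weights $\ge1$, and the augmentation ideal of $\operatorname{Bar}N$ has weights $\ge2$. So in weight 2, the fibre of $\operatorname{Bar}^2\vartheta$ agrees with $M$.

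Finally, $QP\to QN\to\mathbb Zb_{11}$ is an equivalence in weight 2, by the definition of $\Theta$. So is the second map, since 2 is the lowest positive weight of $N$. By (2.1), $\operatorname{Bar}^2\vartheta$ is an equivalence in weight 2. Hence $c=\pm1$.

Negating all $w_{ij}$ replaces the Clifford dga by its graded opposite. This proves Theorem C. ∎

## 7. Proof of Theorem D

We work over $k_0$. Let $A$ be an $E_\infty$-algebra with even polynomial homotopy $k_0[x]$. A *chart* is an $E_2$-equivalence $k_0[x]\to A$ inducing the identity on homotopy. Charts exist by Theorem A.

In a chart, the multiplication $\mu:A\otimes A\to A$ has a generating function in variables $p,p'$. By unitality, commutativity and (5.2), it has the form
$$x\cdot(p+p')+\beta(p,p')+(\text{terms of order}\ge3),$$
with $\beta=\sum\beta_{ij}p_ip'_j$ symmetric.

### The quadratic part of an $E_\infty$-map

Let $f:A\to A'$ be an $E_\infty$-map between algebras with charts, and let $S(y,p)$ be its generating function. By (4.1) and (5.2), $f\otimes f$ has generating function $S(y,p)+S(y',p')$. Applying (5.3) to both sides of $f\mu=\mu'(f\otimes f)$ gives
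$$S_2(p+p')-S_2(p)-S_2(p')=\beta'(Jp,Jp')-f(\beta)(p,p'). \tag{7.1}$$
Here $(Jp)_a=\sum_i(\partial f_i/\partial y_a)p_i$.

We can change a chart by the automorphism with generating function $x\cdot p+\gamma(p)$, for any quadratic form $\gamma$ of the correct degree. By (7.1), applied to the identity of $A$, this subtracts the polarization of $\gamma$ from $\beta$. So **we can make $\beta$ diagonal, and change each $\beta_{ii}$ by any multiple of 2.**

For diagonal charts, write $S_2=\sum_{i\le j}s_{ij}p_ip_j$. Then (7.1) reads
$$s_{ij}=\sum_a\beta'_{aa}\,\partial_af_i\,\partial_af_j\quad(i<j),\qquad 2s_{ii}=\sum_a\beta'_{aa}(\partial_af_i)^2-f(\beta_{ii}). \tag{7.2}$$

### The diagonal modulo 2

**Lemma 7.1.** *Suppose 2 is not a unit in $k_0$. In any diagonal chart of $C^*(BG;k_0)$, we have $\beta_{ii}\equiv\mathrm{Sq}^{m-2}x_i\pmod 2$, where $m$ is the cohomological degree of $x_i$.*

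*Proof.* Choose a chart for $BS^1$, with generator $t$. For degree reasons, $\beta=\nu\,t\,pp'$ for some $\nu\in k_0$.

By (7.2), the degree 2 self-map of $BS^1$ has generating function $2tp+\nu tp^2+\cdots$. Its homotopy fibre is $\mathbb{RP}^\infty$. By the Eilenberg–Moore theorem and Theorem C,
$$H^*(\mathbb{RP}^\infty;\mathbb F_2)\cong\mathbb F_2[t,e]/(e^2-\nu t).$$
The degree 1 class has nonzero square, so $\nu$ is odd.

Let $\mathbb T\subset G$ be a maximal torus. Give $B\mathbb T$ the product chart, for which $\beta'=\nu\sum t_aq_aq_a'$. Let $f$ be restriction to $B\mathbb T$. Then (7.2) gives
$$f(\beta_{ii})\equiv\sum_at_a\Big(\frac{\partial f_i}{\partial t_a}\Big)^2\equiv\mathrm{Sq}^{m-2}f_i\pmod2 .$$
Both sides of the second congruence are additive in $f_i$. On monomials it follows from $\mathrm{Sq}(t_a)=t_a+t_a^2$.

Finally, $f$ is injective modulo 2, because the Serre spectral sequence of $G/\mathbb T\to B\mathbb T\to BG$ is concentrated in even degrees. ∎

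### Conclusion

We can now choose diagonal charts for $BG$, $BH$ and $BK$ whose diagonal entries are the given classes $\theta(u)$. By (7.2), the difference of the generating functions of $f$ and $g$ has exactly the coefficients $w_i,w_{ij}$ of Theorem D. This also proves the divisibility by 2.

The space $BG$ is simply connected, and all the spaces have finite type. So the Eilenberg–Moore map
$$k\otimes_{k_0}\big(C^*(BH)\otimes_{C^*(BG)}C^*(BK)\big)\to C^*(Z;k)$$
is an equivalence of $E_\infty$-algebras. Theorem C identifies $H^*(k\otimes\mathrm{Cl}_R(w))$ with $H^*(Z;k)$ or its graded opposite. These two rings agree, because $H^*(Z;k)$ is graded commutative. ∎

### Examples

**Projective unitary groups.** For $PU(n)=U(n)/U(1)$ we have $f(c_1)=nt$. So $de_1=nt$ and $e_1^2=\binom n2t$. This recovers the classical multiplicative extension modulo 2 when $n\equiv2\pmod 4$.

**Surjective maps can also give a twist.** Take $G=U(2)$, and let $H$ and $K$ be circles with weights $(1,2)$ and $(1,0)$. Then $f(c_1)=3t$, $f(c_2)=2t^2$ and $g(c_2)=0$. With $\theta(t)=t$ and $\theta(c_2)=c_1c_2$, we get $de_2=2t^2$ and $e_2^2=5t^3$. So $H^*(Z;\mathbb F_2)$ has a degree 3 class $e$ with $e^2=t^3\neq0$. In the Tor algebra, all odd classes square to zero.

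This can be checked directly. The space $Z$ is the sphere bundle of $L\oplus L^{2}$ over $\mathbb{CP}^\infty$. There $\mathrm{Sq}^1e=t^2$ and $\mathrm{Sq}^2e=te$, so $e^2=\mathrm{Sq}^1\mathrm{Sq}^2e=t^3$.

Modulo 2, both maps send $c_1$ to a generator and $c_2$ to zero. The multiplicative collapse statement [Ho, Theorem 5.7] therefore needs an additional hypothesis at $p=2$. Horel's main theorem is unaffected.

## References

- [ABM] C. Ausoni, H. Ö. Bayındır, T. Moulinos, *Adjunction of roots, algebraic K-theory and chromatic redshift*, arXiv:2211.16929.
- [Av] L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998.
- [BaM] M. Basterra, M. Mandell, *Homology of $E_n$ ring spectra and iterated THH*, arXiv:1007.5315.
- [Be] S. Ben-Moshe, *Algebraic K-theory of quotient ring spectra*, arXiv:2609.01843.
- [BM] H. Ö. Bayındır, T. Moulinos, *Algebraic K-theory of $THH(\mathbb F_p)$*, Trans. Amer. Math. Soc. 375 (2022).
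- [BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
- [Ca] J. Carlson, with an appendix by J. Carlson and M. Franz, *The cohomology of biquotients via a product on the two-sided bar construction*, arXiv:2106.02986.
- [CDW] A. Cattaneo, B. Dherin, A. Weinstein, *Symplectic microgeometry II: generating functions*, Bull. Braz. Math. Soc. 42 (2011).
- [F1] M. Franz, *The cohomology rings of homogeneous spaces*, arXiv:1907.04777.
- [F2] M. Franz, *The cohomology rings of smooth toric varieties and quotients of moment-angle complexes*, arXiv:1907.04791.
- [Fra] J. Francis, *The tangent complex and Hochschild cohomology of $E_n$-rings*, Compositio Math. 149 (2013).
- [GKR] S. Galatius, A. Kupers, O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [Ho] G. Horel, *$E_2$-formality via obstruction theory*, arXiv:2407.16236.
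- [JW] A. Jeanneret, S. Wüthrich, *Clifford algebras from quotient ring spectra*, Manuscripta Math. 136 (2011).
- [Kh] H. Khudaverdian, *Non-linear homomorphisms of algebras of functions are induced by thick morphisms*, preprint, 2020.
- [Rot] J. Lurie, *Rotation invariance in algebraic K-theory*, preprint, 2015.
- [RSS] J. Rognes, S. Sagave, C. Schlichtkrull, *Localization sequences for logarithmic topological cyclic homology*, arXiv:2506.08492.
- [Vo] Th. Voronov, *Microformal geometry and homotopy algebras*, arXiv:1411.6720.
- [Wa] F. Wagner, *q-de Rham cohomology and topological Hochschild homology over ku*, arXiv:2510.06057.
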